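\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\code}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Transitive groups and hypergraphs]{Finite transitive groups and edge-transitive hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a constant $c>0$ such that every transitive permutation group of degree $n$ and order at most $2^{cn}$ is the automorphism group of an edge-transitive hypergraph. The bound is best possible apart from the value of $c$. In large degree, this extends theorems of Babai and Cameron and of Spiga from primitive to transitive groups. The proof does not use the Classification of the Finite Simple Groups.
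\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $\Omega$ be a finite set. A \textit{hypergraph} $\mathcal{H}=(\Omega,\mathcal{E})$ is given by a family $\mathcal{E}$ of subsets of $\Omega$, its \textit{edges}. Its automorphism group $\Aut(\mathcal{H})$ is the stabiliser of $\mathcal{E}$ in $\Sym(\Omega)$, and $\mathcal{H}$ is \textit{edge-transitive} when $\mathcal{E}$ is a single orbit of this group.

Answering a question of Klin, Babai and Cameron~\cite[Corollary~1.2]{BC} proved that every primitive group of large degree, other than $\Alt(\Omega)$, is the automorphism group of an edge-transitive hypergraph. Spiga~\cite[Theorem~1.1]{Spiga} then determined the exceptions: there are sixteen, all of degree at most $10$. Both proofs control the overgroups of a primitive group by means of the Classification of the Finite Simple Groups. For regular groups the question is closely related to Haar graphs, which are treated in~\cite{GSX,MS}. Hypergraphs with several orbits of edges are studied in~\cite{DVS}.

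In this paper we replace primitivity by an exponential bound on the order.

\begin{theorem}\label{thrm:main}
There is an absolute constant $c>0$ with the following property. If $G$ is a transitive group of degree $n$ on $\Omega$ and $|G|\leq 2^{cn}$, then $G=\Aut(\mathcal{H})$ for some edge-transitive hypergraph $\mathcal{H}=(\Omega,\mathcal{E})$. Moreover, $\mathcal{H}$ can be chosen so that $G$ acts regularly on $\mathcal{E}$.
\end{theorem}

Only the value of $c$ can be improved. Indeed, every subset of a regular pentagon is fixed by a reflection. Hence the imprimitive groups $C_5\wr C_m$ and $D_{10}\wr C_m$ of degree $n=5m$ have the same orbits on subsets. So $C_5\wr C_m$, which has order $m\cdot5^{n/5}$, is not the automorphism group of any hypergraph.

In large degree, a group that has a transitive minimal normal subgroup and does not contain $\Alt(\Omega)$ has order at most $2^{n^{2/3}}$ (Lemma~\ref{structure}). Thus Theorem~\ref{thrm:main} covers the primitive and the quasiprimitive groups with much room to spare, and it proves~\cite[Corollary~1.2]{BC} without the Classification. Our constant $c$ is very small, so we do not recover the list of small exceptions in~\cite{Spiga}.

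In~\cite{BC,Spiga} the edges are, in large degree, the images of a random subset. We show in Section~\ref{random} that a random subset works for all transitive groups of order up to $2^{c'n/\log n}$, for some $c'>0$, and that it fails almost surely for some groups of order $2^{(1+o(1))n/\log n}$. To reach exponential order the subset has to be constructed.

One step of the construction holds for all transitive groups, whatever their order. In it, subsets are replaced by colourings.

\begin{theorem}\label{thrm:colours}
There is an absolute constant $C$ with the following property. Every transitive group $G$ of degree $n$ on $\Omega$ has a regular orbit on colourings of $\Omega$ with at most $C|G|^{1/n}$ colours such that $G$ is the full stabiliser of this orbit in $\Sym(\Omega)$.
\end{theorem}

A regular orbit needs at least $|G|^{1/n}$ colours, so this too is sharp up to the constant. Duyan, Halasi and Mar\'oti~\cite[Theorem~1.2]{DHM} proved, using the Classification, that $48|G|^{1/n}$ colours suffice for a regular orbit, with no claim on its stabiliser. We borrow from their proof the induction along the orbits of a minimal normal subgroup, and the way alternating groups are handled in Section~\ref{colours}.

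The main work is to pass from boundedly many colours to two. We encode a colouring of a block system in a subset of $\Omega$, and reserve other points to destroy the symmetries that fix every block. A transversal lemma for closure operators (Lemma~\ref{transversal}) shows that there are enough points for both tasks.

\subsection{Notation}\label{notation}
Throughout, $G$ is a transitive group on a set $\Omega$ of size $n$, and logarithms are to base $2$. A \textit{block system} is a $G$-invariant partition $\Sigma$ of $\Omega$, possibly trivial. We write $G^\Sigma$ for the group induced on $\Sigma$, and $G_\Gamma^\Gamma$ for the group induced on a block $\Gamma$ by its stabiliser. The point-wise stabiliser of $T\subseteq\Omega$ is $G_{(T)}$, and $T$ is a \textit{base} if $G_{(T)}=1$. A minimal base has at most $\log|G|$ points. The \textit{support} of a permutation, or of a group, is the set of points that it moves.

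A \textit{code} is a subspace of $\F^\Omega$, and $\F^Z$ is the space of vectors vanishing outside $Z$. An \textit{information set} of a code is a minimal set of coordinates on which no non-zero codeword vanishes. The information sets are the bases of a matroid, and their size is the dimension of the code.

A \textit{$p$-random} subset contains each point independently with probability $p$. We use Chernoff's bounds and McDiarmid's inequality~\cite{McD}. The latter says that a function of $m$ independent variables, each of which affects it by at most $a$, is at least $\lambda$ below its mean with probability at most $\exp(-2\lambda^2/(ma^2))$.

Call $B\leq\Sym(\Omega)$ \textit{admissible} (for $G$) if $GB=BG$, that is, if $GB$ is a group. Call a colouring of $\Omega$ \textit{rigid} if it is fixed by no non-trivial admissible subgroup. Here permutations act on points, not on colours, and subsets are regarded as colourings with two colours. Let $\rho(G)$ be the least number of colours in a rigid colouring.

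We often use the following remark. If $B$ is admissible and preserves a block system $\Sigma$, then $B^\Sigma$ is admissible for $G^\Sigma$. If $B$ also fixes $\Gamma\in\Sigma$, then $(GB)_\Gamma=G_\Gamma B$, and so $B^\Gamma$ is admissible for $G_\Gamma^\Gamma$.

\section{Basic lemmas}\label{basic}

\begin{lemma}\label{rigid}
If $f$ is a rigid colouring, then $G$ acts regularly on the orbit $f^G$ and is its full stabiliser in $\Sym(\Omega)$.
\end{lemma}
\begin{proof}
Let $A$ be the stabiliser of $f^G$. Then $A=A_fG$, so $A_f$ is admissible. Hence $A_f=1$ and $A=G$.
\end{proof}

Thus for Theorem~\ref{thrm:main} we need a rigid subset, and for Theorem~\ref{thrm:colours} we need $\rho(G)\leq C|G|^{1/n}$. Note that an admissible subgroup $B$ fixing $f$ preserves $f^G$, because $f^{GB}=f^{BG}=f^G$.

\begin{lemma}\label{shearer}
\begin{enumerate}
\item A subgroup of $G$ with support of size $u$ has order at most $|G|^{u/n}$.
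\item If $\code$ is a $G$-invariant code and $U\subseteq\Omega$, then $\dim(\code\cap\F^U)\leq (|U|/n)\dim\code$.
\item If $B$ is admissible with support of size $u<n$, then $\log|B|\leq \frac{u}{n-u}\log|G|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Shearer's inequality~\cite{CGFS}: if each coordinate of a random vector lies in a proportion $\theta$ of the sets of a family, then the average entropy of the restrictions to these sets is at least $\theta$ times the entropy of the vector.

Let $|U|=u$ and $T=\Omega\setminus U$. Each point lies in a proportion $1-u/n$ of the sets $T^g$. The restriction of a uniformly random element of $G$ to $T^g$ has entropy $\log|G:G_{(T)}|$. Hence $\log|G:G_{(T)}|\geq(1-u/n)\log|G|$, which gives~(1). A uniformly random codeword gives~(2) in the same way. Applying (1) to $GB$ gives $|B|\leq(|G||B|)^{u/n}$, which is~(3).
\end{proof}

For $Y\subseteq\Omega$, let $d_Y(\alpha,\beta)$ be the proportion of $g\in G$ such that $Y^g$ \textit{separates} $\alpha$ and $\beta$, that is, contains exactly one of them. A \textit{$p$-marker} for a block system $\Sigma$ is a union $X$ of blocks such that $|X|\leq 2pn$, and $d_X(\alpha,\beta)\geq p/2$ whenever $\alpha$ and $\beta$ lie in different blocks.

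\begin{lemma}\label{marker}
Let $0<p\leq 1/2$.
\begin{enumerate}
\item With probability at least $1-n^2e^{-p^2n/8}$, a $p$-random subset $Y$ satisfies $|Y|\leq 2pn$ and $d_Y(\alpha,\beta)\geq p/2$ for all $\alpha\neq\beta$. In particular, every block system with sufficiently many blocks (in terms of $p$) has a $p$-marker.
\item If $X$ is a $p$-marker for $\Sigma$ and $|X\sd Y|<pn/8$, then every admissible subgroup fixing $Y$ preserves $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The mean of $d_Y(\alpha,\beta)$ is $2p(1-p)\geq p$, and adding or removing a point changes $d_Y(\alpha,\beta)$ by at most $2/n$. McDiarmid's inequality, applied to these functions and to $-|Y|$, gives the first claim in~(1). For the second, apply the first to $G^\Sigma$.

In~(2) we have $|d_X-d_Y|<p/4$. So $\alpha$ and $\beta$ lie in the same block exactly when $d_Y(\alpha,\beta)<p/4$. An admissible subgroup fixing $Y$ preserves $Y^G$, and hence $d_Y$.
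\end{proof}

\begin{lemma}\label{structure}
There is an absolute constant $t_0$ with the following property. Let $N$ be a minimal normal subgroup of $G$ whose orbits have size $t\geq t_0$. Then one of the following holds.
\begin{description}
\item[(i)] $\log|G_\Gamma^\Gamma|\leq t^{2/3}$ for each $N$-orbit $\Gamma$.
\item[(ii)] Call the $N$-orbits \emph{rows}. There are an integer $\ell$ and two block systems, whose blocks we call \emph{strips} and \emph{columns}, such that each strip is a union of $\ell$ rows and also of $t$ columns. A row and a column of the same strip meet in exactly one point, and $|N|=(t!/2)^{n/(t\ell)}$.
\end{description}
\end{lemma}
\begin{proof}
We use three results, none of which depends on the Classification. By Babai~\cite{Ba1,Ba2}, a primitive group of degree $d$ not containing $\Alt(d)$ has order $2^{O(d^{0.55})}$. For $d\geq10$, every proper subgroup of $\Alt(d)$ of index less than $\binom d2$ is a point stabiliser~\cite[Theorem~5.2A]{DM}. A transitive group of degree $t$ has a transitive subgroup with at most $\log t$ generators~\cite{NVL}.

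The group $M$ induced by $N$ on an orbit $\Gamma$ is a product $S_1\times\cdots\times S_a$ of isomorphic simple groups. Suppose first that $M\neq\Alt(\Gamma)$. We claim that $\log|S_1|\leq t^{0.6}$. The group $S_1$ has a faithful primitive action of some degree $d\leq t$, so otherwise $S_1\cong\Alt(d)$ with $d>t^{0.55}$. Then $S_1$ acts naturally on each of its orbits on $\Gamma$. There are $t/d<d$ of these. Thus a second factor $S_2$ would fix each of them and centralise $\Alt(d)$ on it, and so would be trivial. Hence $a=1$ and $M=\Alt(\Gamma)$, a contradiction.

The orbits of a normal subgroup of $M$ are blocks, so at most $\log t$ of the $S_i$ generate a transitive group. The other factors centralise it, and therefore generate a semiregular group. Thus $|M|\leq t|S_1|^{\log t}$. An element of $\Sym(\Gamma)$ normalising $M$ is determined by the image of one point and by its action by conjugation on the generators of a transitive subgroup of $M$. Hence $|G_\Gamma^\Gamma|\leq t|M|^{\log t}$, and (i) follows.

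Suppose now that $M=\Alt(\Gamma)$. Then $N$ is a product of copies of $\Alt(t)$, exactly one of which acts non-trivially on any given row. Take as strips the supports of these copies, and put two points in the same column when they have the same stabiliser in $N$. All transitive actions of $\Alt(t)$ on $t$ points are equivalent, so (ii) holds.
\end{proof}

\section{Groups of small order}\label{random}

\begin{proposition}\label{small}
There is an absolute constant $C_0$ with the following property. If $n\geq2$, $0<p\leq1/2$ and $p^3n\geq C_0\log n\log|G|$, then a $p$-random subset of $\Omega$ is rigid with probability at least $1-n^{-2}$.
\end{proposition}
\begin{proof}
Write $L=\log|G|\geq\log n$. We take $C_0$ large, which forces $n$ to be large. Let $Y$ be the random subset, $A=\Aut(\Omega,Y^G)$ and $B=A_Y$. Every admissible subgroup fixing $Y$ lies in $B$. Let $U$ be the support of $B$ and $u=|U|$.

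\smallskip
\noindent\textit{Step 1: with probability at least $1-2n^{-3}$ we have $u\leq pn/1000$.}

Partition $\Omega$ into sets $T_1,\ldots,T_{100}$ of size at most $n/90$. Call $Y$ \textit{typical} if $|Y\cap T_j|\leq pn/50$ for all $j$ and $d_Y(\alpha,\beta)\geq p/2$ for all $\alpha\neq\beta$. By Lemma~\ref{marker} and Chernoff's bound, $Y$ is typical with probability at least $1-n^{-3}$.

Suppose that $Y$ is typical and $\sigma\in A$. Fix $j$ and put $Y_0=Y\setminus T_j$. There is a bijection $g\mapsto g'$ of $G$ with $Y^{g\sigma}=Y^{g'}$. Choose $g_1,\ldots,g_k\in G$ uniformly and independently, where $k=\lceil C_1p^{-1}\log n\rceil$ and $C_1$ is a large absolute constant. By Chernoff's bounds, the following hold with positive probability:
\begin{itemize}
\item any two points are separated by at least $pk/4$ of the sets $Y^{g_i}$;
\item each point lies in at most $pk/25$ of the sets $(Y\cap T_j)^{g_i}$, and in at most $pk/25$ of the sets $(Y\cap T_j)^{g_i'}$.
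\end{itemize}
Let $a(\omega)$ and $a'(\omega)$ be the binary words of length $k$ recording which of the sets $Y_0^{g_i}$, respectively $Y_0^{g_i'}$, contain $\omega$. The Hamming distance from $a(\alpha)$ to $a'(\beta^\sigma)$ is at most $0.08pk$ if $\alpha=\beta$, and at least $0.17pk$ otherwise. So $\sigma$ is determined by $Y_0$ and the $2k$ elements $g_i,g_i'$.

Hence there is a list of at most $2^{2kL}$ permutations, depending only on $Y\setminus T_j$, that contains $A$ whenever $Y$ is typical. Condition on $Y\setminus T_j$. A non-trivial cycle with $v$ points in $T_j$ lies inside $Y$, or inside its complement, with probability at most $(1-p)^{v/2}$. So a permutation moving at least $8kL/p$ points of $T_j$ fixes $Y$ with probability at most $2^{-4kL}$. Summing over the list and over $j$, we see that with probability at least $1-2n^{-3}$ every element of $B$ moves at most $800kL/p$ points. On average an element of $B$ moves at least $u/2$ points. Thus $u\leq1600kL/p\leq pn/1000$.

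\smallskip
\noindent\textit{Step 2: at most $2n^{4sL/n}$ elements of $G$ move at most $s$ points, and every non-identity element moves at least $n/L$ points.}

Let $T$ be a base with $|T|\leq L$. If $h$ moves at most $s$ points, then the average of $|\supp h\cap T^g|$ over $g\in G$ is at most $sL/n$. For $h\neq1$ all these intersections are non-empty, which gives the second claim. At least half of them have size at most $2sL/n$. So, for some $g$, at least half of the elements $h$ in question move at most $2sL/n$ points of the base $T^g$. Each is determined by these points and their images, which gives the first claim.

\smallskip
\noindent\textit{Step 3: the probability that $0<u\leq pn/1000$ is at most $n^{-3}$.}

Suppose that $u$ is in this range, and choose $\sigma\in B$ moving at least $u/2$ points. By averaging, there are $g_1,g_2\in G$ such that the set $W$ of points lying in at least two of $U,U^{g_1},U^{g_2}$ has size at most $3u^2/n\leq3pu/1000$. Since $A=B^{g_i}G$, we can write $\sigma=\tau_ih_i$ with $\tau_i\in B^{g_i}$ and $h_i\in G$. Then $h_i$ agrees with $\sigma$ outside $U^{g_i}$, and $\supp h_i\subseteq U\cup U^{g_i}$.

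Put $S=\supp h_1\cap\supp h_2$. Then $S\supseteq\supp\sigma\setminus W$, so $|S|\geq0.45u$. Also $h_1$ agrees with $\sigma$ on $S\setminus W$. Therefore $Y$ separates $\omega$ from $\omega^{h_1}$ for at most $3pu/1000$ points $\omega\in S$.

Now fix $u$, and fix $h_1,h_2\in G$ moving at most $2u$ points each, with $|S|\geq0.45u$. Among the pairs $\{\omega,\omega^{h_1}\}$ with $\omega\in S$ there are at least $|S|/3\geq u/7$ disjoint ones. They are separated by $Y$ independently, each with probability at least $p$. So the event above has probability at most $e^{-pu/56}$. By Step~2 there are at most $4n^{16uL/n}\leq4\cdot2^{16pu/C_0}$ pairs $(h_1,h_2)$, and there are none unless $2u\geq n/L$. In that case $pu\geq C_0\log n$. Summing over $u$ proves Step~3, and the proposition follows.
\end{proof}

For $p=1/2$ the hypothesis is $\log|G|\leq n/(8C_0\log n)$, and this is optimal up to the constant. To see this, let $k=\lfloor(\log m)/2\rfloor$ and $\Omega=\mathbb{Z}_m\times\mathbb{Z}_k\times\mathbb{Z}_2$. Let $A$ consist of the maps
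\[(i,j,x)\mapsto(i+a,j+b,x+e_i)\qquad(a\in\mathbb{Z}_m,\ b\in\mathbb{Z}_k,\ e\in\mathbb{Z}_2^m),\]
and let $G$ be the subgroup of index $2$ given by $\sum e_i=0$. Then $\log|G|\sim n/\log n$. The $m$ elements with $a=b=0$ and $e$ a unit vector fix a $\frac12$-random subset $Y$ independently, each with probability $2^{-k}\geq m^{-1/2}$. So $Y^G=Y^A$ with probability tending to $1$.

\section{Rigid colourings}\label{colours}

\begin{proof}[Proof of Theorem~$\ref{thrm:colours}$]
Enlarge $t_0$ so that $t_0\geq24$ and so that, by Proposition~\ref{small}, the group $G_\Gamma^\Gamma$ has a rigid subset in case~(i) of Lemma~\ref{structure}. We prove by induction on $n$ that $\rho(G)\leq C|G|^{1/n}$ with $C=(4t_0)^2$. The case $n=1$ is trivial. Let $N$ be a minimal normal subgroup of $G$, let $\Sigma$ be its set of orbits, and let $t\geq2$ be their size.

We first find a colouring $e$ with at most $2t_0|N|^{1/n}$ colours and a map $\lambda\colon\Omega\to\{1,\ldots,t\}$, bijective on each block, such that every admissible $B$ fixing $e$ preserves $\Sigma$ and fixes $\lambda$. The colouring $e$ is a product of layers. The first layer is a single block $\Gamma_0$; it forces $B$ to preserve $\Gamma_0^G=\Sigma$. If $t<t_0$, we take any $\lambda$ and use it as the second layer. Otherwise Lemma~\ref{structure} applies.

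In case~(i), let $P\subseteq\Gamma_0$ be rigid for $H=G_{\Gamma_0}^{\Gamma_0}$. For each block $\Gamma$ choose $g_\Gamma\in G$ mapping $\Gamma_0$ to $\Gamma$, with $g_{\Gamma_0}=1$. The second layer is $\bigcup_\Gamma P^{g_\Gamma}$. Then $B^{\Gamma_0}=1$, so $(GB)_{\Gamma_0}$ induces $H$ on $\Gamma_0$. If $x\in B$ maps $\Gamma$ to $\Gamma'$, then $g_\Gamma xg_{\Gamma'}^{-1}$ induces an element of $H$ fixing $P$, hence the identity. So we obtain $\lambda$ by numbering $\Gamma_0$ and transporting the numbering by the $g_\Gamma$.

In case~(ii), the second layer is a single column. Thus $B$ preserves the system of columns, and hence that of strips. Let $k=\min\{\ell,t\}$ and select $k$ rows in each strip. The third layer is a subset with $i$ points in the $i$th selected row of each strip, and no other points. The fourth layer has $\lceil t^{1/k}\rceil$ colours. It is chosen so that the columns of each strip, read along the selected rows, spell $t$ fixed distinct words $w_1,\ldots,w_t$. Put $\lambda(\omega)=i$ if the column of $\omega$ spells $w_i$. Then $B$ fixes $\lambda$. As $|N|^{1/n}\geq(t/3)^{1/\ell}$, we have $t^{1/k}\leq3|N|^{1/n}$. So $e$ has at most $48|N|^{1/n}$ colours.

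Now take a rigid colouring $f$ of $\Sigma$ with $q=\rho(G^\Sigma)$ colours. Represent the colours by distinct words of length $t$ in $\lceil q^{1/t}\rceil$ letters. As a last layer, write the word $f(\Gamma)$ on each block $\Gamma$ in the order given by $\lambda$. An admissible subgroup fixing all the layers fixes $f$, so it fixes each block. It also fixes $\lambda$, so it is trivial. By induction,
\[\rho(G)\leq4t_0|N|^{1/n}q^{1/t}\leq 4t_0C^{1/2}\bigl(|N||G^\Sigma|\bigr)^{1/n}\leq C|G|^{1/n}.\qedhere\]
\end{proof}

\section{Some lemmas on transversals}\label{transversals}

Let $\cl$ be a closure operator on a finite set $V$, that is, a monotone idempotent map on subsets with $T\subseteq\cl(T)$. We do not assume an exchange property. A set $T$ is \textit{spanning} if $\cl(T)=V$. For a closed set $F$, let $\hgt(F)$ be the largest number of strict inclusions in a chain of closed sets from $F$ to $V$. The next proof is an exchange argument in the spirit of Edmonds~\cite{Edmonds} and Haxell~\cite{Haxell}.

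\begin{lemma}\label{transversal}
Let $V$ be partitioned into non-empty classes $V_1,\ldots,V_m$, and let $w(F)$ be the number of classes not contained in $F$. Let $0<\kappa\leq1$. Suppose that $\hgt(F)\leq\kappa w(F)$ for every closed set $F$ meeting at least $(1-\kappa)m$ classes. Then some transversal of the classes is spanning.
\end{lemma}
\begin{proof}
Suppose not. Given a transversal $T=\{v_1,\ldots,v_m\}$ with $v_i\in V_i$, we define distinct indices $i_1,i_2,\ldots$ and the closed sets $F_j=\cl(T\setminus\{v_{i_1},\ldots,v_{i_j}\})$, starting from $F_0=\cl(T)$.

Assume that $V\supsetneq F_0\supsetneq\cdots\supsetneq F_j$ and $j\leq\kappa m$. Then $F_j$ meets at least $m-j$ classes, so $j+1\leq\hgt(F_j)\leq\kappa w(F_j)$. Thus $j+1\leq\kappa m$ and $w(F_j)>j$. Let $i_{j+1}$ be the least new index with $V_{i_{j+1}}\not\subseteq F_j$. We stop as soon as $F_{j+1}=F_j$.

Choose $T$ so that the resulting sequence $(|F_0|,\ldots,|F_{j+1}|)$ is lexicographically largest. Form $T'$ by replacing $v_{i_{j+1}}$ with some $v'\in V_{i_{j+1}}\setminus F_j$. For $l\leq j$ put $F_l'=\cl(T'\setminus\{v_{i_1},\ldots,v_{i_l}\})$. This set contains $F_{j+1}=F_j$, and hence $v_{i_{j+1}}$. So $F_l'\supseteq F_l$. Moreover $v'\in F_j'\setminus F_j$. Let $l$ be least with $F_l'\neq F_l$. For $T'$ the procedure chooses the same indices $i_1,\ldots,i_l$, so its sequence begins with $|F_0|,\ldots,|F_{l-1}|,|F_l'|$. This contradicts the choice of $T$.
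\end{proof}

Call a closure operator on $V$ \textit{$\theta$-sparse} if $\hgt(F)\leq\theta|V\setminus F|$ for all closed $F$.

\begin{lemma}\label{packing}
Let $\cl_1,\ldots,\cl_r$ be closure operators on $V$, where $\cl_i$ is $\theta_i$-sparse and $\sum\theta_i\leq1$. Then there are pair-wise disjoint sets $T_1,\ldots,T_r$ such that $T_i$ is spanning for $\cl_i$.
\end{lemma}
\begin{proof}
On $V\times\{1,\ldots,r\}$, take as closed sets the sets $F=\bigcup_iF_i\times\{i\}$ with $F_i$ closed for $\cl_i$. Take as classes the sets $\{v\}\times\{1,\ldots,r\}$. Then $\hgt(F)\leq\sum\theta_i|V\setminus F_i|\leq w(F)$, and Lemma~\ref{transversal} applies with $\kappa=1$.
\end{proof}

Operators that are $\theta$-sparse on disjoint sets combine to give a $\theta$-sparse operator on the union. We may also add new points, placing them in $\cl(\emptyset)$. We shall use three kinds of operator.

\begin{description}
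\item[Cells] Given disjoint $4$-subsets of $V$, called \textit{cells}, let $\cl(T)$ be the complement of the union of the cells missed by $T$. This operator is $\frac14$-sparse. Its spanning sets are the sets meeting every cell.

\item[Codes] Given a code $\code$, let $\cl(T)$ be the set of common zeros of the codewords vanishing on $T$. The spanning sets are those containing an information set, and $\hgt(F)\leq\dim(\code\cap\F^{\Omega\setminus F})$. If $\code$ is $G$-invariant, the operator is $(\dim\code/n)$-sparse by Lemma~\ref{shearer}. Also, every information set has at least $\dim(\code\cap\F^{\Omega\setminus F})$ points outside $F$. So, if $V\subseteq\Omega$ contains two disjoint information sets, the operator $T\mapsto\cl(T)\cap V$ on $V$ is $\frac12$-sparse.

\item[Bases] Let $H$ be transitive on a set $\Gamma$ of size $t$, and let $Q\subseteq\Gamma$ be a base. For $T\subseteq Q$, let $\cl(T)$ be the set of points of $Q$ fixed by $H_{(T)}$. The spanning sets are bases, and $\hgt(F)\leq\log|H_{(F)}|$. If $Q=\Gamma$, the operator is $(\log|H|/t)$-sparse by Lemma~\ref{shearer}. If $Q$ contains $s$ disjoint bases, it is $(\log t)/s$-sparse, because one of these bases has at most $|Q\setminus F|/s$ points outside $F$.
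\end{description}

The argument for the next lemma is familiar from network reliability, where it goes back to Lomonosov and Polesskii~\cite{LP}.

\begin{lemma}\label{avoid}
Suppose that a matroid on $\Omega$ has $r$ disjoint bases, and let $R$ be a $p$-random subset of a $t$-subset $\Gamma$ of $\Omega$. Then $R$ is disjoint from some base of the matroid with probability at least $1-tp^r$.
\end{lemma}
\begin{proof}
Start from $\Omega\setminus\Gamma$ and add the points of $\Gamma$ at independent exponential times of mean $1$. Let $j(\tau)\leq t$ be the rank of the matroid minus the rank of the set present at time $\tau$. Each base has at least $j(\tau)$ points outside the span of this set, so $j(\tau)$ drops by one at rate at least $rj(\tau)$. Hence its expectation is at most $te^{-r\tau}$. When $e^{-\tau}=p$, the missing points form a $p$-random subset of $\Gamma$.
\end{proof}

\section{Minimal normal subgroups with large orbits}\label{large}

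With $K=0$, the next result is Theorem~\ref{thrm:main} for groups having a minimal normal subgroup with large orbits. The code $K$ will be needed to lift rigid sets through blocks of size two.

\begin{proposition}\label{largeblocks}
There are absolute constants $\delta\in(0,1)$ and $t_1$ with the following property. Suppose that $|G|\leq2^{\delta n}$ and that $G$ has a minimal normal subgroup $N$ with orbits of size $t\geq t_1$. Let $K$ be a $G$-invariant code of dimension at most $\delta n$. Then there is a rigid subset $Z$ with $|Z|\leq n/3$ such that
\begin{equation}\label{star}
\textrm{if $W\leq\F^Z$ and $K+W$ is $G$-invariant, then $W=0$.}
\end{equation}
\end{proposition}
\begin{proof}
Put $\eps=10^{-5}$ and $\delta=\eps/50$. Fix $m_0\geq1/\eps$ such that every block system with at least $m_0$ blocks has a $\frac1{10}$-marker and a $\frac1{1000}$-marker. We take $t_1$ large in terms of these constants. Let $\Sigma$ be the set of $N$-orbits and $m=n/t$. We begin with two remarks.

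First, for $Z_0\subseteq\Omega$ with $|Z_0|\leq n/3$, let $\code=\code(Z_0)$ be the largest $G$-invariant subspace of $K+\F^{Z_0}$. Then $\code=K+(\code\cap\F^{Z_0})$, so Lemma~\ref{shearer} gives $\dim\code\leq2\delta n$. By Lemma~\ref{packing}, $\code$ has $200$ disjoint information sets. If $Z\subseteq Z_0$, every $W$ as in~\eqref{star} lies in $\code$. Therefore \textit{it suffices to find $Z_0$ and a rigid set $Z\subseteq Z_0$ that is disjoint from an information set of $\code(Z_0)$.}

Second, by the proof of Theorem~\ref{thrm:colours}, $G^\Sigma$ has a rigid colouring $f$ with $q\leq C2^{\delta t}\leq2^{\eps t/10}$ colours. We shall encode $f$ using the following fact.
\begin{itemize}
\item[$(\dagger)$] Given at most $4^t$ sets, called lists, each of size at least $2^{\eps t/2}$, and a non-empty set $I$ of size at most $2^{\eps t/3}$, there is a map $\varphi$ from the union of the lists to $I$ that maps each list onto $I$.
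\end{itemize}
Indeed, a random map fails with probability at most $4^t|I|\exp(-2^{\eps t/6})<1$.

\smallskip
\noindent\textsc{Case 1}: Lemma~\ref{structure}(i) holds and $m<m_0$.

Here $\log|G|\leq m_0n^{2/3}+\log(m_0!)$. Put $p=n^{-1/20}$. Let $Z_0$ be $\frac14$-random, let $R$ be $4p$-random and independent of $Z_0$, and let $Z=Z_0\cap R$. With probability tending to $1$, we have $|Z_0|\leq n/3$ and, by Proposition~\ref{small}, $Z$ is rigid. Given $Z_0$ with $|Z_0|\leq n/3$, Lemma~\ref{avoid} shows that $R$ misses an information set of $\code(Z_0)$ with probability at least $1-n(4p)^{200}$. This also tends to $1$, so a suitable pair exists.

\smallskip
\noindent\textsc{Case 2}: Lemma~\ref{structure}(i) holds and $m\geq m_0$.

Let $X$ be a $\frac1{10}$-marker for $\Sigma$. Fix $\Gamma_0\in\Sigma$ and put $H=G_{\Gamma_0}^{\Gamma_0}$. By Lemma~\ref{packing}, each block $\Gamma\neq\Gamma_0$ contains $s=\lfloor t^{1/4}\rfloor$ disjoint minimal bases of $G_\Gamma^\Gamma$. Their union $Q_\Gamma$ has size at most $t^{11/12}\leq\eps t$. In each such block choose also $\lceil\eps t\rceil$ disjoint cells. Let $Z_0$ be the union of $X$, $\Gamma_0$, the sets $Q_\Gamma$ and the cells. Then $|Z_0|\leq n/5+7\eps n\leq n/3$. Put $\code=\code(Z_0)$.

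By the matroid union theorem (see~\cite{Oxley}), the unions of two disjoint information sets of $\code$ are the bases of a matroid. This matroid has $100$ disjoint bases. Apply Lemma~\ref{avoid} and Proposition~\ref{small} to a $t^{-1/20}$-random subset of $\Gamma_0$. We obtain $P\subseteq\Gamma_0$, rigid for $H$, such that $\Omega\setminus P$ contains two disjoint information sets of $\code$.

Let $r=\lceil10\log t\rceil$. On $\Omega\setminus P$ consider the operator of $\code$, the operator of the cells, and $r$ copies of the operator obtained by combining those of the bases $Q_\Gamma$. Since $\frac12+\frac14+r(\log t)/s\leq1$, Lemma~\ref{packing} applies. It gives an information set $D$ disjoint from $P$ and a set $E\subseteq Z_0\setminus(D\cup\Gamma_0)$ with the following property: for each $\Gamma\neq\Gamma_0$, the set $E\cap\Gamma$ consists of one point from each cell in $\Gamma$ together with $r$ disjoint bases inside $Q_\Gamma$. Thus $\eps t\leq|E\cap\Gamma|\leq3\eps t$.

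Let $Z\cap\Gamma_0=P$, and let $Z$ agree with $X\setminus D$ outside $\Gamma_0\cup E$. However we choose $Z\cap E$, we have $Z\subseteq Z_0\setminus D$ and $|Z\sd X|\leq5\eps n<n/80$.

Fix $\Gamma\neq\Gamma_0$ and choose $Z\cap E\cap\Gamma$ uniformly at random. For $1\neq h\in G_\Gamma^\Gamma$, let $j\geq1$ be the least number of points that $h$ moves in one of the $r$ bases. Then $h$ moves at least $rj$ points of $E$, so it fixes $Z\cap\Gamma$ with probability at most $2^{-rj/2}\leq t^{-5j}$. At most $rt^{2j}$ elements have a given value of $j$, and $\sum_{j\geq1}rt^{-3j}<1/4$. Hence, for at least $2^{\eps t-2}$ choices,
\begin{equation}\label{good}
Z\cap\Gamma\textrm{ has trivial stabiliser in }G_\Gamma^\Gamma\quad\textrm{and}\quad|Z\cap\Gamma|\not\equiv|P|\pmod2.
\end{equation}

The \textit{type} of a subset of $\Gamma$ is the $H$-orbit of its image under an element of $G$ mapping $\Gamma$ to $\Gamma_0$. The choices satisfying~\eqref{good} give a list of at least $2^{\eps t-2}/|H|\geq2^{\eps t/2}$ types. This list is determined by the images in $\Gamma_0$ of the disjoint sets $E\cap\Gamma$ and $(Z\setminus E)\cap\Gamma$, so at most $3^t$ lists occur. Let $\varphi$ be given by $(\dagger)$, with $I$ the set of colours of $f$. Complete $Z$ so that, for every $\Gamma\neq\Gamma_0$, condition~\eqref{good} holds and $\varphi$ maps the type of $Z\cap\Gamma$ to $f(\Gamma)$.

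Let $B$ be admissible and fix $Z$. By Lemma~\ref{marker}, $B$ preserves $\Sigma$, and by parity it fixes $\Gamma_0$. As $P$ is rigid, $B^{\Gamma_0}=1$, so $(GB)_{\Gamma_0}$ induces $H$. It follows that each element of $B$ agrees on each block with some element of $G$. Thus $B$ preserves types. So it fixes $f$, and hence every block. Now~\eqref{good} gives $B=1$.

\smallskip
\noindent\textsc{Case 3}: Lemma~\ref{structure}(ii) holds.

From $|N|\leq2^{\delta n}$ we get $\ell\geq(\log t)/(2\delta)$. So $k=3\lceil\log t\rceil$ satisfies $4k\leq\eps\ell$, and there are at least $m_0$ rows and at least $m_0$ columns. Let $X$ be a $\frac1{10}$-marker for the rows, and let $X'$ be a $\frac1{1000}$-marker for the columns.

In each strip choose $4k$ \textit{special} rows and number them $1,\ldots,4k$. Group them into $k$ \textit{bands} of four consecutive rows. The other rows are \textit{ordinary} and have number $0$. The cells of the first kind are the intersections of a band with a column of its strip. As cells of the second kind, take $\lceil\eps t\rceil$ disjoint $4$-subsets in each row. Let $Z_0$ be the union of $X$, $X'$ and all the cells. Then $|Z_0|\leq n/5+n/500+6\eps n\leq n/3$.

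Lemma~\ref{packing} gives pair-wise disjoint sets $D,E_1,E_2$, where $D$ is an information set of $\code(Z_0)$ and $E_i$ consists of one point from each cell of the $i$th kind. Let $Z$ agree with $(X\sd X')\setminus D$ outside $E_1\cup E_2$. However we complete $Z$, we have $Z\subseteq Z_0\setminus D$ and
\begin{equation}\label{close}
|(Z\sd X)\sd X'|\leq4\eps n<n/8000,\qquad|Z\sd X|<n/80.
\end{equation}

Put $\mu=8k+2$. For each row $\Gamma$, with number $j$ say, we shall arrange that
\begin{equation}\label{residue}
|Z\cap\Gamma|\equiv\begin{cases}2j+1\pmod\mu&\textrm{if }\Gamma\subseteq X,\\2j\pmod\mu&\textrm{otherwise.}\end{cases}
\end{equation}
The \textit{label} of a column is the vector in $\F^k$ recording the parity of the number of points of $Z$ in each of its $k$ cells of the first kind.

We treat the special rows first. Start with no point of $E_2$ in $Z$. Choose $Z\cap E_1$ so that the labels in each strip are at Hamming distance at least $3$ from one another; for instance, write each of $t$ distinct binary words three times. In each special row reserve $\mu$ points of $E_2$, in such a way that the reserved points of a strip lie in distinct columns. This is possible because $4k\mu\leq\eps t$. Add reserved points to $Z$ until~\eqref{residue} holds in the special rows. Each label changes in at most one coordinate, so the labels in a strip remain distinct.

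Order the columns of each strip by the lexicographic order of their labels. Then $Z$ spells a binary word of length $t$ on each row. On an ordinary row $\Gamma$, the choices of $Z\cap E_2\cap\Gamma$ satisfying~\eqref{residue} give a list of at least $2^{\eps t-\mu}\geq2^{\eps t/2}$ words. At most $2\cdot3^t$ different lists occur. Assign to each ordinary row $\Gamma$ a special row $\Gamma^*$ of its strip, using every special row at least once. As $4kq^2\leq2^{\eps t/3}$, by $(\dagger)$ there are a map $\varphi$ and a completion of $Z$ satisfying~\eqref{residue} such that $\varphi$ sends the word on each ordinary row $\Gamma$ to
\[\bigl(f(\Gamma),\ \textrm{the number of }\Gamma^*,\ f(\Gamma^*)\bigr).\]

Let $B$ be admissible and fix $Z$. By~\eqref{close} and Lemma~\ref{marker}, $B$ preserves the system of rows. By~\eqref{residue}, it preserves their numbers and fixes $X$. Hence it fixes $Z\sd X$, and by~\eqref{close} again it preserves the system of columns. Thus $B$ permutes the strips and preserves the labels of the columns, so it preserves the words on the rows. The words in a strip determine the colours of all its rows, ordinary and special. So $B$ fixes $f$, and hence every row. Since the labels in a strip are distinct, $B$ also fixes every column. Therefore $B=1$.
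\end{proof}

\section{Blocks of bounded size}\label{bounded}

It remains to deal with admissible subgroups acting inside small blocks. They need not lie in $G$, and so we apply Lemma~\ref{transversal} to a closure operator that takes all of them into account.

\begin{lemma}\label{kernel}
Let $\Sigma$ be a block system with $m$ blocks of size $b\geq2$, let $0<\eta\leq1$, and suppose that $\log|G|\leq\eta^2n/(8b^2)$. Let $s\colon\Sigma\to\{1,\ldots,b-1\}$ take a value in $\{1,b-1\}$ on at least $\eta m$ blocks. Then there are a set $\Sigma_0$ of at most $\eta m$ blocks and subsets $Y_\Gamma\subseteq\Gamma$ of size $s(\Gamma)$, for $\Gamma\in\Sigma_0$, such that no non-trivial admissible subgroup fixes every block of $\Sigma$ and every $Y_\Gamma$.
\end{lemma}
\begin{proof}
Let $V_\Gamma$ be the set of $s(\Gamma)$-subsets of $\Gamma$, and let $V$ be the union of the classes $V_\Gamma$. A subgroup generated by admissible subgroups is admissible. So, for $T\subseteq V$, there is a largest admissible subgroup $B(T)$ fixing every block and every member of $T$. Let $\cl(T)$ consist of the members of $V$ fixed by $B(T)$. Then $B(\cl(T))=B(T)$, and $\cl$ is a closure operator. Distinct closed sets have distinct groups, so $\hgt(F)\leq\log|B(F)|$ for closed $F$. Also $w(F)$ is the number of blocks on which $B(F)$ acts non-trivially. In particular, $T$ is spanning exactly when $B(T)=1$.

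Suppose that a closed set $F$ has members of size $1$ or $b-1$ in at least $\eta m/4$ blocks. Then $B(F)$ fixes at least $\eta m/4$ points and moves at most $bw(F)$ points. Lemma~\ref{shearer} gives
\begin{equation}\label{height}
\hgt(F)\leq\frac{bw(F)}{\eta m/4}\cdot\frac{\eta^2bm}{8b^2}=\frac\eta2\,w(F).
\end{equation}
This covers every closed set meeting at least $(1-\eta/2)m$ classes. By Lemma~\ref{transversal} there is a spanning transversal $T$.

Since $\log|G|\geq1$, we have $\eta m\geq8$. Choose $\lceil\eta m/4\rceil\leq\eta m/2$ members of $T$ of size $1$ or $b-1$. Then add members of $T$ one at a time, each enlarging the closure, until the set is spanning. By~\eqref{height} this takes at most $\eta m/2$ steps. The chosen members are the sets $Y_\Gamma$.
\end{proof}

\section{Concluding remarks}\label{theend}

We can now assemble the proof of the main theorem.

\begin{proof}[Proof of Theorem~$\ref{thrm:main}$]
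Let $C$ be as in Section~\ref{colours}, and let $\delta$ and $t_1$ be as in Proposition~\ref{largeblocks}. Put
\[q=\lceil2C\rceil,\qquad b_0=100q,\qquad b_1=b_0t_1,\qquad\eta=1/(100b_0^2),\]
and let $c\leq\min\{\delta/b_1,\eta^2/(8b_1^2)\}$ be sufficiently small. We may assume that $n\geq2$, and then $|G|\leq2^{cn}$ gives $n\geq1/c$. By Lemma~\ref{rigid} it suffices to find a rigid subset $Y$.

Choose a block system $\Sigma$ with block size $b\leq b_1$, where $b$ is as large as possible (perhaps $b=1$). The number $m=n/b$ of blocks is as large as we wish, and $|G|\leq2^{\delta m}$.

\smallskip
Suppose first that $b\geq b_0$. As $\rho(G^\Sigma)\leq q$, there is a rigid colouring $f\colon\Sigma\to\{1,\ldots,q\}$. We may assume that the colour $1$ occurs at least $m/q\geq\eta m$ times. Let $X$ be a $\frac1{10}$-marker for $\Sigma$. Put $s(\Gamma)=b-f(\Gamma)$ if $\Gamma\subseteq X$, and $s(\Gamma)=f(\Gamma)$ otherwise. Take the sets $Y_\Gamma$ given by Lemma~\ref{kernel}, choose any $s(\Gamma)$-subset $Y_\Gamma$ in each remaining block, and let $Y$ be their union.

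Then $|X\sd Y|\leq qm<n/80$. By Lemma~\ref{marker}, an admissible subgroup $B$ fixing $Y$ preserves $\Sigma$. Since $f(\Gamma)=\min\{|Y_\Gamma|,b-|Y_\Gamma|\}$, it fixes $f$, and hence every block. Lemma~\ref{kernel} gives $B=1$.

\smallskip
Suppose now that $b<b_0$. By the maximality of $b$, the orbits of a minimal normal subgroup of $G^\Sigma$ have size greater than $b_1/b>t_1$. If $b=2$, let $K$ be the kernel of $G$ on $\Sigma$, regarded as an invariant code in $\F^\Sigma$. Otherwise let $K=0$. Proposition~\ref{largeblocks} gives $Z\subseteq\Sigma$, rigid for $G^\Sigma$, with $|Z|\leq m/3$ and satisfying~\eqref{star}. If $b=1$, we are done.

If $b=2$, put $\Sigma_0=\emptyset$. If $b\geq3$, take $\Sigma_0$ and the sets $Y_\Gamma$ from Lemma~\ref{kernel}, with $s=b-1$ on $Z$ and $s=1$ elsewhere. For $\Gamma\notin\Sigma_0$, let $Y_\Gamma$ be empty if $\Gamma\in Z$, and otherwise let it consist of one point of $\Gamma$, chosen uniformly and independently. Put $Y=\bigcup Y_\Gamma$. In both cases $Z=\{\Gamma\in\Sigma: |Y_\Gamma|\neq1\}$.

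Let $\pi(\alpha,\beta)$ be the proportion of $g\in G$ with $\alpha,\beta\in Y^g$. If $\alpha\neq\beta$ lie in the same block, then $\pi(\alpha,\beta)\leq\eta$, because only blocks in $\Sigma_0$ contain two points of $Y$. If they lie in different blocks, then the mean of $\pi(\alpha,\beta)$ is at least $(1-2/3-2\eta)/b^2\geq1/(4b^2)$. Each random choice affects $\pi(\alpha,\beta)$ by at most $2/m$. By McDiarmid's inequality, since $m$ is large, we can choose $Y$ so that $\pi(\alpha,\beta)\geq1/(8b^2)>\eta$ for all such pairs.

Let $B$ be admissible and fix $Y$. It preserves $\pi$, and hence $\Sigma$. It then fixes $Z$, and hence every block. If $b\geq3$, then $B=1$ by Lemma~\ref{kernel}. If $b=2$, then $B$ acts trivially on the blocks outside $Z$, so $B\leq\F^Z$. Moreover $K+B$ is the kernel of $GB$ on $\Sigma$, so it is $G$-invariant. Now~\eqref{star} shows that $B$ is trivial.
\end{proof}

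We have not determined the best constant in large degree. The groups $C_5\wr C_m$ show that it is at most $(\log5)/5$. It would be interesting to know whether, for every $a<5^{1/5}$, all transitive groups of sufficiently large degree $n$ and order at most $a^n$ are automorphism groups of edge-transitive hypergraphs.

\begin{thebibliography}{99}

\bibitem{Ba1}L.~Babai, On the order of uniprimitive permutation groups, \textit{Ann. of Math. (2)} \textbf{113} (1981), 553--568.

\bibitem{Ba2}L.~Babai, On the order of doubly transitive permutation groups, \textit{Invent. Math.} \textbf{65} (1982), 473--484.

\bibitem{BC}L.~Babai, P.~J.~Cameron, Most primitive groups are full automorphism groups of edge-transitive hypergraphs, \textit{J. Algebra} \textbf{421} (2015), 512--523; arXiv:1404.6739.

\bibitem{CGFS}F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl, J.~B.~Shearer, Some intersection theorems for ordered sets and graphs, \textit{J. Combin. Theory Ser. A} \textbf{43} (1986), 23--37.

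\bibitem{DVS}F.~Dalla Volta, J.~Siemons, Orbit equivalence and permutation groups defined by unordered relations, \textit{J. Algebraic Combin.} \textbf{35} (2012), 547--564.

\bibitem{DM}J.~D.~Dixon, B.~Mortimer, \textit{Permutation Groups}, Graduate Texts in Mathematics \textbf{163}, Springer, New York, 1996.

\bibitem{DHM}H.~Duyan, Z.~Halasi, A.~Mar\'oti, A proof of Pyber's base size conjecture, \textit{Adv. Math.} \textbf{331} (2018), 720--747; arXiv:1611.09487.

\bibitem{Edmonds}J.~Edmonds, Minimum partition of a matroid into independent subsets, \textit{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 67--72.

\bibitem{GSX}Y.~Gan, P.~Spiga, B.~Xia, Asymptotic enumeration of Haar graphical representations, arXiv:2405.09192.

\bibitem{Haxell}P.~E.~Haxell, A condition for matchability in hypergraphs, \textit{Graphs Combin.} \textbf{11} (1995), 245--248.

\bibitem{LP}M.~V.~Lomonosov, V.~P.~Polesskii, Lower bound of network reliability, \textit{Problems Inform. Transmission} \textbf{8} (1972), 118--123.

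\bibitem{McD}C.~McDiarmid, On the method of bounded differences, in \textit{Surveys in Combinatorics 1989}, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge University Press, 1989, 148--188.

\bibitem{MS}J.~Morris, P.~Spiga, Haar graphical representations of finite groups and an application to poset representations, arXiv:2404.12658.

\bibitem{NVL}P.~M.~Neumann, M.~R.~Vaughan-Lee, An essay on BFC groups, \textit{Proc. London Math. Soc. (3)} \textbf{35} (1977), 213--237.

\bibitem{Oxley}J.~Oxley, \textit{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Spiga}P.~Spiga, Finite primitive groups and edge-transitive hypergraphs, arXiv:1407.0953.

\end{thebibliography}
\end{document}
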